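\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand\cC{{\mathscr C}}
\newcommand\cL{{\mathscr L}}
\newcommand\cU{{\mathcal U}}
\newcommand\cX{{\mathcal X}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\one{\mathbf{1}}
\newcommand\leb{\mathbf{m}}
\newcommand\Lip{\mathrm{Lip}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title[Skew Products with Rough Fibre Maps]{Sharp Mixing Rates for Skew Products with Rough Fibre Maps}
\author{Claude}
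\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:(x,u)\mapsto(f(x),u+\tau(x))$, where $f$ is a piecewise $\cC^{1+\alpha}$ expanding and covering map of the circle. If $\tau$ is piecewise $W^{s,p}$ for some $s>1$ then $F$ mixes exponentially exactly when $\tau$ is not cohomologous to a piecewise constant. We show that this fails for $s=1$, even for Lipschitz $\tau$, and find the rate which replaces it: correlations are $O(e^{-M\sqrt n})$ for every $M$, and this is optimal over every such base map. The upper bounds are proved in arbitrary dimension.
\end{abstract}
\maketitle

\section{Introduction and Results}

A circle extension of an expanding map neither stretches nor contracts its fibres. Mixing in that direction must therefore come from cancellation between different preimages of a point, and this cancellation is governed by the derivative of the fibre map. It is natural to ask how regular the fibre map must be for it to produce an exponential rate, and what happens when that regularity is missing.

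The cancellation mechanism is due to Dolgopyat~\cite{D98,D02}. Over expanding Markov maps it is known to give exponential mixing when the fibre map, or the roof function of the analogous semiflow, is $\cC^1$ on each partition element~\cite{BV,AGY,AM}. Butterley and Eslami~\cite{BE} removed the Markov assumption: if $f$ and $\tau$ are piecewise $\cC^2$ then either mixing is exponential or $\tau$ is cohomologous to a piecewise constant. For piecewise $\cC^1$ fibre maps, Eslami~\cite{E} obtained the bound $e^{-c\sqrt n}$ over $\cC^{1+\alpha}$ bases, and Bruin and Terhesiu~\cite{BT} obtained an exponential bound over $\cC^2$ bases under a condition on the orbits of the discontinuities. Towers allow non-uniformly expanding bases~\cite{G} and, for observables supported on the base of the tower, fibre maps which are $\cC^1$ away from a singular set~\cite{B24}. For smooth partially hyperbolic bases see~\cite{CF}. All these results use continuity of the derivative of the fibre map. Without it, the closest result that we know is by Zhang~\cite{Z}, who proved stretched-exponential mixing for semiflows with Lipschitz roof over Markov interval maps.

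We first consider $F:\bT^2\to\bT^2$,
\[
F:(x,u)\mapsto(f(x),u+\tau(x)),\qquad \bT^1=\bR/\bZ .
\]
A function has some regularity \emph{piecewise} if, on each interval of a finite partition, it is the restriction of a function on $\bR$ with that regularity. The base map $f$ is assumed to be piecewise $\cC^{1+\alpha}$ for some $\alpha>0$, expanding ($\inf\abs{(f^n)'}>1$ for some $n$) and covering (every interval has an image under some iterate which omits only finitely many points). It preserves a unique absolutely continuous probability measure $\nu$. Let $\mu:=\nu\times\operatorname{Leb}$ and $\Cor_{g,h}(n):=\mu(g\cdot h\circ F^n)-\mu(g)\mu(h)$. We say that $F$ \emph{mixes exponentially} if for each $\eta\in(0,1)$ there are $C,\zeta>0$ such that $\abs{\Cor_{g,h}(n)}\le Ce^{-\zeta n}\norm{g}_{\cC^\eta}\norm{h}_\infty$. We also consider the weaker property
\begin{equation}\label{eq:stretched}
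\abs{\Cor_{g,h}(n)}\le C_{M,\eta}\,e^{-M\sqrt n}\norm{g}_{\cC^\eta}\norm{h}_\infty
\qquad\text{for all $M>0$, $\eta\in(0,1)$.}
\end{equation}

\begin{thm}\label{thm:main}
Let $f$ be as above and let $\tau$ be piecewise absolutely continuous. Exactly one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tau=\theta\circ f-\theta+\chi$ almost everywhere, where $\chi$ is piecewise constant and $\theta$ is absolutely continuous on $[0,1]$ \textup(Lipschitz if $\tau'$ is bounded\textup).\footnote{The example $f(x)=2x$, $\tau(x)=x$ on $[0,1)$ shows that $\theta(0)\neq\theta(1)$ must be allowed.} In this case $n^A\Cor_{g,h}(n)$ is unbounded for some $A>0$ and some Lipschitz $g,h$.
\item The bound \eqref{eq:stretched} holds. If moreover $\tau$ is piecewise $\cC^1$, or piecewise $W^{s,p}$ for some $s>1$ and $1\le p\le\infty$, then $F$ mixes exponentially.
\end{enumerate}
\end{thm}

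For $s$ close to $1$ and $p<\infty$ this gives exponential mixing for fibre maps whose derivative is unbounded on every interval. One would like to reach $s=1$, at least for Lipschitz $\tau$. This is impossible, and \eqref{eq:stretched} admits no improvement at all.

\begin{thm}\label{thm:sharp}
Let $f$ be as above and let $\omega_n\to\infty$. There exist a Lipschitz function $\tau:\bT^1\to\bR$ belonging to case \textup{(b)} and $g,h\in\cC^\infty(\bT^2)$ such that
\[
\limsup_{n\to\infty}\,e^{\omega_n\sqrt n}\abs{\Cor_{g,h}(n)}=\infty .
\]
\end{thm}

Discontinuities play no role here, since $f$ may be the doubling map. For $s<1$ even the dichotomy between (a) and \eqref{eq:stretched} fails (Section~\ref{sec:lower}). Thus the dichotomy of~\cite{BE} holds in $W^{s,p}$ if and only if $s>1$.

The upper bounds come from a result in arbitrary dimension. Let $\leb$ be Lebesgue measure on $\bR^d$ and let $\norm{\cdot}_{\Lip}$ be the sum of the supremum norm and the Lipschitz constant on $\bR^d$. A compact set is \emph{thin} if its $\epsilon$-neighbourhood has measure $O(\epsilon^\alpha)$ as $\epsilon\to0$, for some $\alpha>0$. Let $X\subset\bR^d$ be bounded and open (the union of the domains of smoothness), scaled so that $\leb(X)=1$, and let $f:X\to\overline X$ be a local $\cC^1$ diffeomorphism. Set
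\[
r(x):=\dist(x,\partial X),\qquad J:=\abs{\det Df}^{-1},\qquad \cL v(y):=\sum_{x\in f^{-1}(y)}J(x)v(x).
\]
We assume the following, for some $C,q>0$, $\alpha\in(0,1]$ and $0<\sigma<1<\lambda$.
\begin{enumerate}[label=(B\arabic*)]
\item $\partial X$ is thin, and $\norm{(Df^n)^{-1}}\le C\lambda^{-n}$ wherever $f^n$ is defined.
\item $\abs{\ln J(x)-\ln J(x')}\le Cr(x)^{-q}\abs{x-x'}^\alpha$ whenever $\abs{x-x'}\le r(x)/2$.
\item There is $\rho\in L^\infty(X)$ such that $\norm{\cL^nv-\rho\int_Xv}_\infty\le C\sigma^n\norm{v}_{\Lip}$.
\end{enumerate}
Then $\nu:=\rho\,\leb$ is an invariant probability measure. Condition (B3) concerns only the base, and is what a spectral gap on the spaces of~\cite{K,S} provides.

We call $\tau:X\to\bR$ \emph{admissible} if it is the almost everywhere limit of Lipschitz functions $\tau^{(j)}:\bR^d\to\bR$, $j\ge0$, such that each $D\tau^{(j)}$ has a representative which is continuous at almost every point and, for some $C,q,\alpha>0$,
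\[
\norm{\tau^{(j)}}_{\Lip}\le C2^{qj},\qquad
\leb(Z_j)\le C2^{-\alpha j},\qquad Z_j:=\{x\in X:\tau^{(j+1)}(x)\ne\tau^{(j)}(x)\}.
\]
We call $\tau$ \emph{tame} if this can be done so that the $2^{-j}$-neighbourhood of $Z_j$ also has measure at most $C2^{-\alpha j}$. At almost every point $D\tau^{(j)}$ is eventually constant. Its limit is the approximate derivative of $\tau$ and is denoted $D\tau$. Functions of bounded variation are admissible. Functions in $W^{s,p}$, $s>1$, and $\cC^1$ functions with power law singularities along a thin set are tame (Lemma~\ref{lem:examples}).

\begin{thm}\label{thm:general}
Suppose that $f$ satisfies \textup{(B1)--(B3)}, that $\tau$ is admissible, and that no measurable $\ell:X\to(\bR^d)^*$ satisfies
\begin{equation}\label{eq:cohom}
D\tau=(\ell\circ f)\,Df-\ell\qquad\text{$\nu$-almost everywhere.}
\end{equation}
Then the skew product $F$ on $X\times\bT^1$ satisfies \eqref{eq:stretched}. If $\tau$ is tame then $F$ mixes exponentially.
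\end{thm}

The overall plan, in which transversality in the sense of Tsujii~\cite{T} is fed into an oscillatory integral, is that of~\cite{BE}. However we obtain the cancellation in a time which does not depend on the frequency, as happens in~\cite{D98} and in the semiclassical approach of Faure~\cite{F}. Consequently a qualitative form of transversality suffices. In place of a Lasota--Yorke inequality we use products of regularised operators which tolerate more roughness further in the past. This is in the spirit of the hyperbolic times used in~\cite{B24}, but involves no inducing. That locally constant cocycles obstruct exponential mixing goes back to Ruelle~\cite{R}.

Section~\ref{sec:trans} derives transversality from the failure of \eqref{eq:cohom}. Section~\ref{sec:prep} reduces the decay of the twisted transfer operators to one estimate, which is proved in Section~\ref{sec:main}. The upper bounds on correlations follow in Section~\ref{sec:rate} and the lower bounds in Section~\ref{sec:lower}.

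\section{Transversality}\label{sec:trans}

The hypotheses of Theorem~\ref{thm:general} are in force until its proof is complete. We may use the same $\alpha\in(0,1]$ and $q$ in all of them. Norms $\norm{\cdot}_p$ refer to $(X,\leb)$, and $C$ denotes constants which depend only on $f$ and $\tau$. Let $J_n:=\abs{\det Df^n}^{-1}$ and $\tau_n:=\sum_{k<n}\tau\circ f^k$. By (B3), $\cL^n1\le C$ and so $\leb(f^{-n}E)\le C\leb(E)$ for every measurable $E$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\norm{\cL^n(\phi v)}_2\le\norm{\cL^n(\abs{\phi}^2)}_\infty^{1/2}\norm{v}_2 .
\end{equation}
In particular the operators $\cL^n$ are uniformly bounded on $L^1$, $L^2$ and $L^\infty$.

The image under $DF^n$ of the horizontal subspace at $x$ has slope
\[
\ell_n(x):=\sum_{k=1}^nD\tau(f^{n-k}x)\,Df^k(f^{n-k}x)^{-1}.
\]
The weight of the pairs of preimages of $y$ which fail to be transversal is measured by
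\[
\varphi_{n,t}(y):=\sum_{\substack{x,x'\in f^{-n}(y)\\ \abs{\ell_n(x)-\ell_n(x')}\le t}}J_n(x)J_n(x').
\]
Observe that the pairs with a member in a given set $E$ contribute to $\int\varphi_{n,t}$ at most
\begin{equation}\label{eq:pairs}
2\int\cL^n\one_E\cdot\cL^n1\le C\leb(E).
\end{equation}

\begin{prop}\label{prop:trans}
$\displaystyle\lim_{t\to0}\limsup_{n\to\infty}\int_X\varphi_{n,t}=0$.
\end{prop}

For $\nu$-almost every $y$ let $\bP_y$ be the law of the random backward orbit $y=x_0,x_1,\dots$ which moves from a point to its preimage $x$ with probability $P(x):=J(x)\rho(x)/\rho(fx)$. If $y$ has law $\nu$ then so does each $x_k$. Admissibility gives $\leb\{\abs{D\tau}>t\}\le Ct^{-\alpha/q}$, and so
\begin{equation}\label{eq:BC}
\sum_k\leb\{\abs{D\tau}>\lambda^{k/2}\}<\infty .
\end{equation}
By the Borel--Cantelli lemma $\ell_n(x_n)=\sum_{k=1}^nD\tau(x_k)Df^k(x_k)^{-1}$ converges almost surely. Let $\pi_y$ be the law of the limit under $\bP_y$.

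\begin{lem}\label{lem:atoms}
For $\nu$-almost every $y$ the measure $\pi_y$ has no atoms.
\end{lem}
\begin{proof}
Let $A_x\xi:=(\xi+D\tau(x))Df(x)^{-1}$. Conditioning on the first step,
\begin{equation}\label{eq:stationary}
\pi_y=\sum_{x\in f^{-1}(y)}P(x)\,(A_x)_*\pi_x .
\end{equation}
Let $s(y):=\max_\xi\pi_y\{\xi\}$. Then $s\rho\le\cL(s\rho)$, with equality because the integrals agree. By (B3) and density, $\cL^nv\to\rho\int v$ for every $v\in L^1$. Hence $s$ is $\nu$-almost everywhere constant.

Suppose that $s>0$, and let $\Sigma(y)$ be the finite non-empty set of atoms of $\pi_y$ of mass $s$. Since no atom is heavier, \eqref{eq:stationary} forces $\Sigma(fx)\subset A_x\Sigma(x)$ for $\nu$-almost every $x$. It follows that $\diam\Sigma(f^nx)\le C\lambda^{-n}\diam\Sigma(x)$, and invariance of $\nu$ shows that $\Sigma(x)$ is a single point $\ell(x)$. Then $\ell(fx)=A_x\ell(x)$, which is \eqref{eq:cohom}, a contradiction.
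\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
Fix $t>0$ and take $k$ large. For $n>k$ let $E$ be the set of $x$ such that $\abs{D\tau(f^{n-l}x)}>\lambda^{l/2}$ for some $k<l\le n$. By \eqref{eq:BC}, $\leb(E)\le\delta_k$, where $\delta_k\to0$ and does not depend on $n$. Outside $E$ we have $\abs{\ell_n-\ell_k\circ f^{n-k}}\le C\lambda^{-k/2}\le t$. Grouping preimages according to their image under $f^{n-k}$ and using \eqref{eq:pairs},
\[
\int\varphi_{n,t}\le C\delta_k+\int\sum_{\substack{z,z'\in f^{-k}(y)\\ \abs{\ell_k(z)-\ell_k(z')}\le3t}}(J_k\cL^{n-k}1)(z)\,(J_k\cL^{n-k}1)(z')\,dy .
\]
By (B3) the last integral converges, as $n\to\infty$, to
\[
\int\rho(y)^2\,(\bP_y\times\bP_y)\{\abs{\ell_k(x_k)-\ell_k(x_k')}\le3t\}\,dy .
\]
The limit superior of this as $k\to\infty$ is at most $\int\rho(y)^2(\pi_y\times\pi_y)\{\abs{\xi-\xi'}\le3t\}\,dy$, which tends to $0$ with $t$ by Lemma~\ref{lem:atoms}.
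\end{proof}

\section{Preparation for the Main Estimate}\label{sec:prep}

For $b\in2\pi\bZ$ define the twisted transfer operator $\cL_bv:=\cL(e^{ib\tau}v)$. It does not increase the $L^1$ norm. In this section we prove the following, apart from one estimate (Proposition~\ref{prop:main}) which is left to Section~\ref{sec:main}.

\begin{prop}\label{prop:decay}
For each $M>0$ there is $C_M$ such that, for all $b\ne0$ and $n\ge0$,
\begin{equation}\label{eq:decay1}
\norm{\cL_b^nv}_1\le C_M\abs{b}\,e^{-M\sqrt n}\norm{v}_{\Lip}.
\end{equation}
If $\tau$ is tame then there is $\zeta>0$ such that, for all $b\ne0$ and $n\ge0$,
\begin{equation}\label{eq:decay2}
\norm{\cL_b^nv}_1\le Ce^{-\zeta n/2}\norm{v}_{\Lip}.
\end{equation}
\end{prop}

We begin by regularising the weight. This deals at once with the discontinuities, the low regularity of $J$ and the low regularity of $\tau$.

\begin{lem}\label{lem:weights}
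There exist $\gamma>0$ with $e^{8\gamma}\le\lambda$, an integer $K\ge1$ and continuous, compactly supported $c_j:X\to[0,1]$ such that, for every $b$, the functions $a_j:=c_j\exp(ib\tau^{(\lfloor j/K\rfloor)})$, $j\ge0$, have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_jJ$ is Lipschitz and $\abs{D(a_jJ)}\le C(1+\abs b)\lambda^{j/2}J$.
\item $\norm{a_j-e^{ib\tau}}_2\le Ce^{-4\gamma j}$.
\item If $\tau$ is tame then, for all $p\le j$ and all $n$,
\[
\norm{\cL^n(\abs{a_j-a_p}\,v)}_2\le C(e^{-4\gamma p}+e^{\gamma j-4\gamma n})\norm{v}_2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta=2^{-j}$. On $\{r>\delta/2\}$ let $\Lambda_j$ be the mollification of $\ln J$ at scale $c\delta^{(q+1)/\alpha}$, where by (B2) the constant $c>0$ can be chosen so that $\abs{\Lambda_j-\ln J}\le\delta$. Let
\[
\tilde c_j:=\min\{1,(r/\delta-1)^+\}\,e^{\Lambda_j-\delta}/J,\qquad \tilde a_j:=\tilde c_j\exp(ib\tau^{(j)}).
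\]
Then $0\le\tilde c_j\le1$, the support of $\tilde c_j$ lies in $\{r\ge\delta\}$, and $\tilde c_j\ge1-2\delta$ on $\{r\ge2\delta\}$. Also $\tau^{(j)}=\tau$ outside a set of measure $C2^{-\alpha j}$. Hence, for some $q'>0$,
\[
\abs{D(\tilde a_jJ)}\le C(1+\abs b)2^{q'j}J,\qquad \norm{\tilde a_j-e^{ib\tau}}_2^2\le C2^{-\alpha j}.
\]
For $p\le j$ let $E:=\{r<2^{1-p}\}\cup\bigcup_{p\le k<j}Z_k$ and $\psi:=(1-2^j\dist(\cdot,E))^+$. Then $\abs{\tilde a_j-\tilde a_p}^2\le C(4^{-p}+\psi)$. If $\tau$ is tame then $\int\psi\le C2^{-\alpha p}$, so (B3) and $\cL^n1\le C$ give
\[
\norm{\cL^n(\abs{\tilde a_j-\tilde a_p}^2)}_\infty\le C2^{-\alpha p}+C\min\{1,2^j\sigma^n\}.
\]
Choose $K$ with $2^{q'/K}\le\lambda^{1/2}$ and $2^{1/K}\le\sigma^{-1/4}$. Let $c_j:=\tilde c_{\lfloor j/K\rfloor}$ and define $\gamma$ by $e^{-8\gamma}=\max\{2^{-\alpha/K},\sigma,\lambda^{-1}\}$. Now (i) and (ii) are immediate, and (iii) follows from \eqref{eq:CS} because $\min\{1,\sigma^{n-j/4}\}\le e^{-8\gamma(n-j/4)}$.
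\end{proof}

Suppressing the dependence on $b$, define
\[
T_jv:=\cL(a_jv),\qquad \Pi_j^n:=T_{j+1}T_{j+2}\cdots T_{j+n},\qquad\Pi_j^0:=\mathrm{Id}.
\]
Note that the roughest weight acts first and that $\abs{\Pi_j^nv}\le\cL^n\abs v$. Let $\cU$ be the space of Lipschitz functions on $\bR^d$ which vanish outside $\overline X$. Since $a_jJ$ is Lipschitz with compact support in $X$, each $T_j$ maps Lipschitz functions into $\cU$.

\begin{lem}\label{lem:regular}
For all $b$, all $j,n\ge0$ and all Lipschitz $v$,
\begin{gather}
\norm{\cL_b^nv-\Pi_j^nv}_2\le Ce^{-4\gamma j}\norm v_\infty,\label{eq:approx}\\
\abs{D\Pi_j^nv}\le C\lambda^{-n}\cL^n\abs{Dv}+C(1+\abs b)\sum_{k=1}^n\lambda^{(j-k)/2}\cL^k\abs{\Pi_{j+k}^{n-k}v},\label{eq:grad}\\
\norm{D\Pi_j^nv}_\infty\le C\lambda^{-n}\norm{Dv}_\infty+C(1+\abs b)\lambda^{j/2}\norm v_\infty.\label{eq:gradsup}
\end{gather}
\end{lem}
\begin{proof}
We have $\cL_b^n-\Pi_j^n=\sum_{k=1}^n\cL_b^{k-1}(\cL_b-T_{j+k})\Pi_{j+k}^{n-k}$. Applied to $v$, the $k$th term has $L^2$ norm at most $Ce^{-4\gamma(j+k)}\norm v_\infty$ by Lemma~\ref{lem:weights}(ii). This proves \eqref{eq:approx}. Next differentiate $\Pi_j^nv$ by the product rule. The term in which the derivative falls on $a_{j+k}J$ is bounded at $y$ by
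\[
\sum_{x\in f^{-k}(y)}J_{k-1}(fx)\,\abs{D(a_{j+k}J)(x)}\,\norm{Df^k(x)^{-1}}\,\abs{\Pi_{j+k}^{n-k}v(x)},
\]
and the term in which it falls on $v$ is bounded by $C\lambda^{-n}\cL^n\abs{Dv}$. With (B1) and Lemma~\ref{lem:weights}(i) this gives \eqref{eq:grad}, and \eqref{eq:gradsup} follows.
\end{proof}

For $b\ne0$ we use the norm $\norm{w}_{(b)}:=\norm w_2+\abs b^{-1}\norm{Dw}_2$ on $\cU$. For $\epsilon\in(0,1)$, an \emph{$\epsilon$-triple} $(m,p,Y)$ consists of positive integers $m,p$ and an open set $Y\subset X$ with
\[
me^{-4\gamma p}\le\epsilon,\qquad\leb(X\setminus Y)\le\epsilon^2 .
\]
We say that it \emph{serves} the frequency $b$ if
\[
\norm{T_p^mw}_{L^2(Y)}\le\epsilon\norm w_{(b)}\qquad\text{for all $w\in\cU$.}
\]
The main estimate is the following.

\begin{prop}\label{prop:main}
For each $\epsilon$ there is an $\epsilon$-triple which serves every $b$ with $\abs b$ sufficiently large.
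\end{prop}

The next two lemmas extend this to the remaining frequencies. Let $\beta:=4\gamma/\ln\lambda\le\frac12$.

\begin{lem}\label{lem:block}
If the $\epsilon$-triple $(m,p,Y)$ serves $b$ then, for all $n\ge1$ and Lipschitz $v$,
\[
\norm{\cL_b^{n+m}v}_1\le C\epsilon^\beta\big(\norm v_\infty+\lambda^{-n}\norm{Dv}_\infty\big).
\]
\end{lem}
\begin{proof}
Let $w:=\Pi_j^nv$, so that $\norm w_\infty\le C\norm v_\infty$. Telescoping as in the proof of \eqref{eq:approx}, $\norm{\cL_b^mw-T_p^mw}_2\le Cme^{-4\gamma p}\norm w_\infty$. Also $\norm{T_p^mw}_{L^2(X\setminus Y)}\le C\epsilon\norm w_\infty$. Hence $\norm{\cL_b^mw}_2\le C\epsilon(\norm w_\infty+\norm w_{(b)})$. By \eqref{eq:approx} and \eqref{eq:gradsup},
\[
\norm{\cL_b^{n+m}v}_1\le C(e^{-4\gamma j}+\epsilon\lambda^{j/2})\norm v_\infty+C\epsilon\lambda^{-n}\norm{Dv}_\infty .
\]
Take $j=\lfloor\ln(1/\epsilon)/\ln\lambda\rfloor$.
\end{proof}

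\begin{lem}\label{lem:low}
For each $\epsilon$ there is a finite set of $\epsilon$-triples such that every $b\ne0$ is served by one of them.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:main} it is enough to serve one fixed $b\ne0$. We claim that $\norm{\cL_b^nv}_1\to0$ for every bounded $v$. If not, these norms stay above some $c>0$. Let $U\psi:=e^{ib\tau}\psi\circ f$ be the dual of $\cL_b$, acting on $L^\infty$, and choose $z_n$ with $\abs{z_n}\le1$ and $\int v\,U^nz_n\ge c$. Along a subsequence, $U^{n-k}z_n$ has a weak-$*$ limit $\psi_k$ for every $k$. Then $\psi_0=U^k\psi_k$ and $\psi_0\ne0$. For Lipschitz $\phi$ with $\int_X\phi=0$, (B3) gives $\int\phi\abs{\psi_0}=\int\cL^k\phi\cdot\abs{\psi_k}\to0$. Thus $\abs{\psi_0}$ is a non-zero constant.

Let $\Psi_k:=\psi_k/\abs{\psi_k}$, with $0/0:=0$. For every integer $l\ge1$ we have $\Psi_0^l=e^{ilb\tau_k}\Psi_k^l\circ f^k$, and so $\norm{\cL_{lb}^k\Psi_0^{-l}}_1\ge1$ for all $k$. Approximating $\Psi_0^{-l}$ in $L^1$ we find a Lipschitz $v_l$ with $\abs{v_l}\le1$ and $\norm{\cL_{lb}^kv_l}_1\ge\frac12$ for all $k$. For large $l$ this contradicts Proposition~\ref{prop:main} and Lemma~\ref{lem:block}. The claim is proved.

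Since the $\cL_b^n$ are uniformly bounded on $L^\infty$ and $L^2$, it follows that $\cL_b^n\to0$ strongly on $L^2$. By Lemma~\ref{lem:weights}(ii), $T_p^m\to\cL_b^m$ strongly on $L^2$ as $p\to\infty$. Both limits are uniform on $\{w\in\cU:\norm w_{(b)}\le1\}$, which is precompact in $L^2$ by Rellich's theorem. Take $Y=X$, then $m$ large, then $p$ large.
\end{proof}

\begin{proof}[Proof of \eqref{eq:decay1}]
Let $\norm v_{\Lip}\le1$ and $A_n:=\norm{\cL_b^nv}_1$, a non-increasing sequence bounded by $1$. Fix an integer $\kappa$ with $\lambda\sigma^\kappa\le e^{-4\gamma}$ and $\lambda^{1-\kappa}\le e^{-4\gamma}$. Given $\epsilon$, let $j$ be so large that $N:=\kappa j$ exceeds every $m$ which occurs in Lemma~\ref{lem:low}. Suppose that $1+\abs b\le\lambda^{j/2}$.

For $k\ge0$ let $w:=\Pi_j^kv$ and $\tilde w:=\Pi_j^Nw$. By Lemma~\ref{lem:regular} both have Lipschitz norm at most $C\lambda^j$, and they are within $Ce^{-4\gamma j}$, in $L^1$, of $\cL_b^kv$ and $\cL_b^{k+N}v$ respectively. By (B3),
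\[
\norm{\tilde w}_\infty\le\norm{\cL^N\abs w}_\infty\le C\norm w_1+C\sigma^N\lambda^j\le CA_k+Ce^{-4\gamma j}.
\]
Lemma~\ref{lem:block}, applied to $\tilde w$ with $n=N$, now yields
\[
A_{k+3N}\le C\epsilon^\beta A_k+Ce^{-4\gamma j}.
\]
Given $L\ge1$ choose $\epsilon$ so that $C\epsilon^\beta\le e^{-L^2}$. For large $n$ take $j=\lceil L\sqrt n\rceil$ and iterate:
\[
A_n\le e^{-L^2\lfloor n/(3\kappa j)\rfloor}+Ce^{-4\gamma j}\le C_Le^{-cL\sqrt n},
\]
where $c>0$ does not depend on $L$. If instead $1+\abs b>\lambda^{j/2}$ then $A_n\le1\le2\abs b\lambda^{-j/2}$. Since $L$ is arbitrary this proves \eqref{eq:decay1}.
\end{proof}

The above argument loses time while waiting for an $L^1$ bound to become an $L^\infty$ bound. In the tame case we can work in $L^2$ throughout.

\begin{lem}\label{lem:tame}
Let $\tau$ be tame. For each $\epsilon$ there is $n_0(\epsilon)$ such that
\[
\norm{\Pi_j^nw}_2\le C\epsilon e^{\gamma j}\norm w_{(b)}\qquad\text{for all $n\ge n_0(\epsilon)$, $j\ge0$, $b\ne0$, $w\in\cU$.}
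\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:low} it suffices to consider the frequencies served by one $\epsilon$-triple $(m,p,Y)$. For $n\ge m+p$,
\[
\Pi_j^nw-\Pi_j^{n-m}T_p^mw=\sum_{k=n-m+1}^n\Pi_j^{k-1}(T_{j+k}-T_p)T_p^{n-k}w .
\]
By Lemma~\ref{lem:weights}(iii) this has $L^2$ norm at most $C(me^{-4\gamma p}+e^{\gamma j-3\gamma(n-m)})\norm w_2$. By \eqref{eq:CS},
\[
\norm{\Pi_j^{n-m}T_p^mw}_2\le C\norm{T_p^mw}_{L^2(Y)}+C\norm{\cL^{n-m}\one_{X\setminus Y}}_\infty^{1/2}\norm w_2 .
\]
The set $\overline X\setminus Y$ is compact, so its indicator lies below a Lipschitz function with integral at most $2\epsilon^2$. By (B3), $\norm{\cL^{n-m}\one_{X\setminus Y}}_\infty\le C\epsilon^2$ for all large $n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:decay2}]
An integer $p$ and a number $\epsilon$ will be specified below. Let $m:=\max\{p,n_0(\epsilon)\}$ and choose $\zeta\in(0,\gamma]$ with $e^{\zeta m}\le2$. We show that, whenever $\norm v_{\Lip}\le1$,
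\begin{equation}\label{eq:induction}
\norm{\Pi_j^nv}_2\le Ae^{\gamma j-\zeta n}\qquad\text{for all $j,n\ge0$.}
\end{equation}
Fix $A\ge1$, independent of $b$, so that this holds for $n\le m$. Suppose that $n\ge1$ and that it holds, for every $j$, at all times up to $n$. We deduce it at time $m+n$. Let $w:=\Pi_p^nv\in\cU$. By \eqref{eq:grad}, and since $e^{\gamma+\zeta}\le\lambda^{1/4}$,
\[
\norm w_{(b)}\le C\lambda^{-n}+CA\sum_{k=0}^n\lambda^{(p-k)/2}e^{\gamma(p+k)-\zeta(n-k)}\le C\lambda^pAe^{-\zeta n}.
\]
Furthermore
\[
\Pi_j^{m+n}v-\Pi_j^mw=\sum_{k=1}^n\Pi_j^{m+k-1}(T_{j+m+k}-T_{p+k})\Pi_{p+k}^{n-k}v .
\]
By Lemma~\ref{lem:weights}(iii), and since $m\ge p$, this has $L^2$ norm at most
\[
C\sum_{k=1}^n\big(e^{-4\gamma(p+k)}+e^{\gamma j-3\gamma(m+k)}\big)Ae^{\gamma(p+k)-\zeta(n-k)}\le Ce^{-2\gamma p}Ae^{\gamma j-\zeta n}.
\]
Estimating $\Pi_j^mw$ by Lemma~\ref{lem:tame} we arrive at
\[
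\norm{\Pi_j^{m+n}v}_2\le C(e^{-2\gamma p}+\epsilon\lambda^p)Ae^{\gamma j-\zeta n},
\]
where $C$ does not depend on $p,\epsilon,m,\zeta$ or $A$. We choose $p$ and then $\epsilon$ so that $C(e^{-2\gamma p}+\epsilon\lambda^p)\le\frac12$. Since $\frac12\le e^{-\zeta m}$ this proves \eqref{eq:induction}. Combining \eqref{eq:induction} and \eqref{eq:approx} with $j=\lfloor\zeta n/(2\gamma)\rfloor$ gives \eqref{eq:decay2}.
\end{proof}

\section{The Main Estimate}\label{sec:main}

Here we prove Proposition~\ref{prop:main}. It suffices, for small $\epsilon$, to find a $C\epsilon$-triple which serves all large frequencies.

By Proposition~\ref{prop:trans} we can choose $t>0$, set $R:=1/(t\epsilon^2)$, and then choose $m$ so that
\[
\int\varphi_{m,t}\le\epsilon^6,\qquad R\lambda^{-m}\le\epsilon .
\]
Let $\tilde\tau:=\tau^{(\lfloor p/K\rfloor)}$ be the phase which appears in $a_p$, and define $\tilde\tau_m$, $\tilde\ell_m$ and $\tilde\varphi_{m,t}$ using $\tilde\tau$ in place of $\tau$. Since $\leb\{\tilde\ell_m\ne\ell_m\}\to0$ as $p\to\infty$, \eqref{eq:pairs} allows us to fix $p$ with $me^{-4\gamma p}\le\epsilon$ and $\int\tilde\varphi_{m,t}\le2\epsilon^6$. We have
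\[
T_p^mw=\cL^m(c\,e^{ib\tilde\tau_m}w),\qquad c:=\prod_{k<m}c_p\circ f^k,
\]
and $c$ is continuous and supported in a compact subset $\Omega$ of the domain of $f^m$.

Call $y\in X$ \emph{good} if $\tilde\varphi_{m,t}(y)\le\epsilon^4$, $\cL^m1(y)\le C$ and $\tilde\ell_m$ is continuous at each point of $f^{-m}(y)$. The last two conditions hold almost everywhere, so the points which are not good have measure at most $2\epsilon^2$. For good $y$ let $\{x_l\}$ be the finite set $f^{-m}(y)\cap\Omega$, and let $W_l:=J_m(x_l)$, $\xi_l:=\tilde\ell_m(x_l)$. Every sufficiently small closed cube $Q\subset X$ centred at $y$ has the following properties. The inverse branches $h_l$ of $f^m$ with $h_l(y)=x_l$ are defined on $Q$, their images are disjoint and cover $f^{-m}(Q)\cap\Omega$, and almost everywhere on $Q$
\begin{equation}\label{eq:freeze}
\abs{D(\tilde\tau_m\circ h_l)-\xi_l}\le\frac\epsilon R,\qquad
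\abs{(cJ_m)\circ h_l-c(x_l)W_l}\le\epsilon W_l,\qquad
J_m\circ h_l\ge\frac{W_l}2 .
\end{equation}
By the Vitali covering theorem, finitely many disjoint cubes of this kind cover $X$ up to measure $3\epsilon^2$. Let $Y$ be the union of their interiors. None of these choices depends on $b$.

If $\abs b$ is large we can divide each of these cubes $Q$ into equal cubes $I$ with side between $R/\abs b$ and $2R/\abs b$. Fix one such $I$, let $w\in\cU$ and write $H:=\abs w^2+b^{-2}\abs{Dw}^2$. Let $\bar w_l$ be the mean of $w\circ h_l$ on $I$. By \eqref{eq:freeze} the function $b\tilde\tau_m\circ h_l(z)-b\xi_lz$ is constant on $I$ up to an error $C\epsilon$. Consequently, for $z\in I$,
\begin{equation}\label{eq:split}
T_p^mw(z)=\sum_lW_lw_le^{ib\xi_lz}+\sum_lW_lE_l(z),
\end{equation}
where the $w_l$ are constants with $\abs{w_l}\le\abs{\bar w_l}$ and $\abs{E_l}\le C\epsilon\abs{w\circ h_l}+\abs{w\circ h_l-\bar w_l}$.

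We first estimate the second sum. By the Poincar\'e inequality and (B1),
\[
\int_I\abs{w\circ h_l-\bar w_l}^2\le CR^2b^{-2}\lambda^{-2m}\int_I\abs{Dw}^2\circ h_l ,
\]
and so $\int_I\abs{E_l}^2\le C\epsilon^2\int_IH\circ h_l$. Since $\sum_lW_l\le C$, the Cauchy--Schwarz inequality and a change of variables give
\begin{equation}\label{eq:error}
\int_I\Big|\sum_lW_lE_l\Big|^2\le C\sum_lW_l\int_I\abs{E_l}^2\le C\epsilon^2\sum_l\int_{h_l(I)}H .
\end{equation}

The cancellation takes place in the first sum. Let $\kappa_{kl}\le1$ be the modulus of the mean of $e^{ib(\xi_k-\xi_l)z}$ on $I$. If $\abs{\xi_k-\xi_l}>t$ then, integrating in a coordinate for which the component of $\xi_k-\xi_l$ is largest, $\kappa_{kl}\le2\sqrt d/(Rt)=2\sqrt d\,\epsilon^2$. Therefore
\[
\sum_{k,l}W_kW_l\kappa_{kl}^2\le\tilde\varphi_{m,t}(y)+C\epsilon^4\le C\epsilon^4 .
\]
Expanding the square and applying the Cauchy--Schwarz inequality to the double sum,
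\begin{equation}\label{eq:cancel}
\begin{aligned}
\int_I\Big|\sum_lW_lw_le^{ib\xi_lz}\Big|^2dz
&\le\leb(I)\Big(\sum_{k,l}W_kW_l\kappa_{kl}^2\Big)^{1/2}\sum_lW_l\abs{w_l}^2\\
&\le C\epsilon^2\sum_l\int_{h_l(I)}\abs w^2 .
\end{aligned}
\end{equation}
As $Q$, $I$ and $l$ vary, the sets $h_l(I)$ are disjoint up to measure zero. Summing \eqref{eq:error} and \eqref{eq:cancel} we obtain from \eqref{eq:split} that $\int_Y\abs{T_p^mw}^2\le C\epsilon^2\int_XH\le C\epsilon^2\norm w_{(b)}^2$. This proves Proposition~\ref{prop:main}.

\section{Rate of Mixing}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\norm g_{\cC^\eta}\le1$, $\mu(g)=0$ and $\norm h_\infty\le1$. Constants may now depend on $\eta$ and $M$. Given an integer $B\ge1$ let $j:=\lfloor2\ln B/\ln\lambda\rfloor$. By (B3) and Lemma~\ref{lem:regular} with $b=0$, the function $\tilde\rho:=\Pi_j^k1$ satisfies, for large $k$,
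\[
\norm{\tilde\rho-\rho}_1\le Ce^{-4\gamma j},\qquad\norm{\tilde\rho}_\infty\le C,\qquad\norm{\tilde\rho}_{\Lip}\le CB .
\]
Extend $g$ to a H\"older function on $\bR^d\times\bT^1$, mollify it in $x$ at scale $1/B$, take the Fej\'er mean of order $B$ in $u$ and multiply by $\tilde\rho$. This produces
\[
G(x,u)=\sum_{\abs b\le2\pi B}v_b(x)e^{-ibu},\qquad\norm{v_b}_{\Lip}\le CB^2,\qquad\norm{G-g\rho}_{L^1(X\times\bT^1)}\le CB^{-c},
\]
for some $c>0$. In particular $\abs{\int_Xv_0}\le CB^{-c}$. Writing $\hat h_b(x):=\int h(x,u)e^{-ibu}du$,
\[
\int G\cdot h\circ F^n\,dx\,du=\sum_{\abs b\le2\pi B}\int_X\cL_b^nv_b\cdot\hat h_b .
\]
We use (B3) for $b=0$ and Proposition~\ref{prop:decay} for the other terms. This gives $\abs{\Cor_{g,h}(n)}\le C(B^{-c}+B^4\varepsilon_n)$, where $\varepsilon_n=e^{-M\sqrt n}$ in general and $\varepsilon_n=\max\{\sigma,e^{-\zeta/2}\}^n$ in the tame case. Take $B=\lceil\varepsilon_n^{-1/5}\rceil$ and note that $c$ does not depend on $M$.
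\end{proof}

To deduce Theorem~\ref{thm:main} we verify the hypotheses on the fibre map and on the base map, and then interpret \eqref{eq:cohom}.

\begin{lem}\label{lem:examples}
After restriction to $X$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\tau\in BV(\bR^d)$ is admissible.
\item Every $\tau\in W^{s,p}(\bR^d)$ with $s>1$, $1\le p\le\infty$ is tame.
\item Let $S$ be thin and let $\tau$ be locally Lipschitz on $\bR^d\setminus S$, with $D\tau$ continuous almost everywhere and $\abs\tau+\abs{D\tau}\le C(1+\dist(\cdot,S)^{-q})$. Then $\tau$ is tame.
\item Sums and products of tame functions are tame.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A function of bounded variation agrees with a $C2^j$-Lipschitz function outside a set of measure $C2^{-j}$ \cite[Theorem~5.34]{AFP}. An $L$-Lipschitz function agrees with a $CL$-Lipschitz $\cC^1$ function outside a set of arbitrarily small measure \cite[\S6.6.1]{EG}. For large $j$ the resulting function agrees with $\tau$ at some point of $X$ where $\abs\tau\le C$, so it is $O(2^j)$ on a fixed ball containing $\overline X$. Multiplying by a fixed cutoff we obtain $\tau^{(j)}$.

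(ii) After multiplying $\tau$ by a cutoff, its Littlewood--Paley pieces satisfy $\norm{\Delta_k\tau}_{L^1(\bR^d)}\le C2^{-sk}$, $k\ge0$. Let $\{\chi_Q\}$ be the usual smooth partition of unity subordinate to the doubles of the dyadic cubes of side $2^{-k}$, and let $\tau_Q:=\chi_Q\Delta_k\tau$. Since $\Delta_k\tau$ is unchanged by convolution with $2^{kd}\psi(2^k\cdot)$, for a fixed Schwartz function $\psi$,
\[
\sum_{Q\text{ of side }2^{-k}}\norm{\tau_Q}_{\cC^1}\le C2^{k(d+1)}\norm{\Delta_k\tau}_{L^1(\bR^d)}\le C2^{k(d-2\alpha)},\qquad\alpha:=\tfrac{s-1}2 .
\]
Call a cube of side $2^{-k}$ \emph{bad} if $\norm{\tau_Q}_{\cC^1}>2^{-\alpha k}$. There are at most $C2^{k(d-\alpha)}$ of them. The supports in each generation have bounded overlap, so the sum of $\tau_Q$ over all cubes which are not bad converges in $\cC^1$. Let $\tau^{(j)}$ be this sum plus the terms from the bad cubes of side greater than $2^{-j}$. Then $\norm{\tau^{(j)}}_{\cC^1}\le C2^{dj}$ and $\tau^{(j)}\to\tau$ almost everywhere. The set $Z_j$ lies in the doubles of the bad cubes of side $2^{-j}$, so its $2^{-j}$-neighbourhood has measure at most $C2^{-\alpha j}$.

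(iii) Multiply $\tau$ by a smooth cutoff with gradient $O(2^j)$ which vanishes within distance $2^{-j}$ of $S$ and equals $1$ beyond distance $2^{2-j}$.

(iv) Add or multiply the approximations.
\end{proof}

From now on $f$ is as in Theorem~\ref{thm:main}. We regard it as a map of $[0,1]$ and let $X$ be the union of its open intervals of smoothness. Conditions (B1) and (B2) are clear.

\begin{lem}\label{lem:base}
Condition \textup{(B3)} holds and $\rho$ is bounded away from zero.
\end{lem}
\begin{proof}
Consider the space of $v\in L^1$ with $\int\operatorname{ess\,osc}(v,(x-\epsilon,x+\epsilon))\,dx=O(\epsilon^\alpha)$. The Lipschitz functions embed continuously in it, and it embeds continuously in $L^\infty$. Keller~\cite{K} proved that $\cL$ is quasi-compact on this space and that its peripheral spectrum consists of semisimple eigenvalues which are roots of unity. So, for some $k$, the operators $\cL^{kn}$ converge exponentially to a projection onto the fixed space of $\cL^k$.

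A non-zero element $v\ge0$ is bounded away from zero on some interval, since otherwise the oscillation above would dominate $v(x)$ for every $\epsilon$. If also $\cL^kv=v$ then covering shows that $v$ is bounded away from zero everywhere. The positive and negative parts of a real fixed function are fixed, so one of them vanishes. Hence no non-zero fixed function has zero integral, and the projection has the form $v\mapsto\rho\int v$.
\end{proof}

\begin{lem}\label{lem:cohom}
Let $\tau$ be piecewise absolutely continuous. Any measurable solution of \eqref{eq:cohom} satisfies $\norm\ell_p\le C\norm{\tau'}_p$ for $p=1,\infty$, where $C$ depends only on $f$. A solution exists if and only if $\tau$ has the form given in Theorem~\ref{thm:main}\textup{(a)}.
\end{lem}
\begin{proof}
Iterating \eqref{eq:cohom} gives $\ell\circ f^n=\ell_n+\ell/(f^n)'$. The last term tends to zero almost everywhere, so the distribution of $\ell_n$ with respect to $\nu$ converges to that of $\ell$. Since $\norm{\ell_n}_{L^p(\nu)}\le C\norm{\tau'}_p$, the bound follows from Fatou's lemma and Lemma~\ref{lem:base}. If $\theta(x):=\int_0^x\ell$ then $\tau-\theta\circ f+\theta$ is piecewise absolutely continuous with zero derivative, and so is piecewise constant. For the converse take $\ell=\theta'$.
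\end{proof}

A piecewise absolutely continuous function has bounded variation. Piecewise $\cC^1$ and piecewise $W^{s,p}$ functions, $s>1$, are tame by Lemma~\ref{lem:examples}(ii)--(iv). Theorem~\ref{thm:general} therefore shows that (b) holds whenever $\tau$ is not of the form given in (a). To finish the proof of Theorem~\ref{thm:main} it remains to prove the lower bound in (a), which also shows that the two cases are exclusive.

\section{Lower Bounds}\label{sec:lower}

Suppose that $\tau=\theta\circ f-\theta+\chi$, where $\chi$ takes $l$ values. By Dirichlet's theorem, for each $n\ge1$ there is an integer $1\le k\le(20n)^l$ such that $k\chi$ is everywhere within $1/(20n)$ of $\bZ$. For $h=\bar g=e^{2\pi ik(u-\theta(x))}$,
\[
\operatorname{Re}\Cor_{g,h}(n)=\int\cos(2\pi k\chi_n)\,d\nu\ge\tfrac9{10}.
\]
Mollifying $\theta$ on the circle at scale $\delta$ changes it by at most $C\delta$ in $L^1$. Taking $\delta$ to be a small multiple of $1/k$ we obtain observables with Lipschitz norm at most $Ck^2$ and correlation at least $\frac12$ in modulus. Hence the bilinear forms $n^{4l+1}\Cor(n)$ on Lipschitz functions have unbounded norms. The uniform boundedness principle completes the proof of Theorem~\ref{thm:main}.

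The same reasoning explains the range $s<1$. Let $\tau$ be the distribution function of the uniform measure on those numbers whose expansion in base $a\ge3$ omits a given digit. It is H\"older on $[0,1]$ with exponent $\ln(a-1)/\ln a$, which can be arbitrarily close to $1$. It is not piecewise absolutely continuous and so is not of the form in (a). For $k=(a-1)^l$ we have $k\tau\in\bZ$ outside a set of measure $(1-1/a)^l$. Taking $l$ to be a large multiple of $\ln n$ gives $\operatorname{Re}\int e^{2\pi ik\tau_n}d\nu\ge\frac12$, and again a polynomial lower bound follows.

We turn to Theorem~\ref{thm:sharp}. The idea is to remove all cancellation on a set which has small measure but from which orbits escape slowly. Such a set is found by punching holes at random.

\begin{lem}\label{lem:trap}
For each $\epsilon\in(0,1)$ there is $K>0$ such that, for all large $N$, some union $B$ of at most $e^{KN}$ intervals satisfies
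\[
\leb(B)\le\epsilon,\qquad\nu\{x:f^kx\in B\text{ for all }0\le k<N^2\}\ge e^{-KN}.
\]
\end{lem}
\begin{proof}
Divide $[0,1)$ into $N^4$ equal cells. For an interval $I$ of length $\delta$, (B3) gives $\cL^k\one_I\le C(\delta+\sigma^k/\delta)$. Integrating over the interval concentric with $I$ and three times as long, and summing over a cover by such $I$, we get $\leb\{\abs{f^kx-x}\le\delta\}\le C(\delta+\sigma^k/\delta)$. Taking $\delta=\max\{N^{-4},\sigma^{k/2}\}$ shows that $f^lx$ and $f^{l+k}x$ share a cell on a set of measure at most $C(N^{-4}+\sigma^{k/2})$. Therefore the number $P(x)$ of ordered pairs of times in $[0,N)$ at which the orbit of $x$ is in the same cell satisfies $\int P\le CN$. By the Cauchy--Schwarz inequality this orbit segment visits at least $N^2/P(x)$ cells. So, outside a set of measure $\epsilon/8$, it visits at least $c\epsilon N$ cells, where $c>0$ depends only on $f$.

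Choose $L$ with $e^{-c\epsilon L}\le\epsilon/8$. Let $H$ be a random union of cells, each included independently with probability $L/N$, and let
\[
B(H):=\{x:f^kx\notin H\text{ for all }0\le k<N\}.
\]
This is a union of at most $e^{CN}$ intervals, since $f$ has finitely many branches. Its expected measure is at most $\epsilon/4$, so $\leb(B(H))\le\epsilon/2$ with probability at least $\frac12$.

Fix $x$ and let $O_x$ be the union of the cells visited by $f^kx$, $0\le k<2N^2$. Then
\[
\leb(B(H\setminus O_x))\le\leb(B(H))+CN\leb(O_x)\le\leb(B(H))+C/N .
\]
For large $N$ the event $\leb(B(H\setminus O_x))\le\epsilon$ therefore has probability at least $\frac12$. It is independent of the event $H\cap O_x=\emptyset$, which has probability at least $(1-L/N)^{2N^2}\ge e^{-4LN}$. Thus
\[
\bP\{\leb(B(H))\le\epsilon,\ H\cap O_x=\emptyset\}\ge\tfrac12e^{-4LN}.
\]
Integrating in $x$ and using Fubini's theorem, we find $H$ with $\leb(B(H))\le\epsilon$ and $\nu\{x:H\cap O_x=\emptyset\}\ge\frac12e^{-4LN}$. If $H\cap O_x=\emptyset$ then $f^kx\in B(H)$ for all $k<N^2$.
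\end{proof}

Let $\cX$ be the set of $1$-Lipschitz functions $\bT^1\to\bR$, with the complete metric $\norm{\tau-\tilde\tau}_\infty+\norm{\tau'-\tilde\tau'}_1$.

\begin{lem}\label{lem:perturb}
For each non-empty open set $\mathcal V\subset\cX$ there is $K'$ such that, for all large $N$, there are $\tau\in\mathcal V$ and an integer $1\le k\le e^{K'N}$ with
\[
\Big|\int e^{2\pi ik\tau_n}\,d\nu\Big|\ge e^{-K'N},\qquad n=N^2 .
\]
\end{lem}
\begin{proof}
Fix $\phi\in\mathcal V$ and a small $\epsilon$, and take $K$ and $B$ from Lemma~\ref{lem:trap}. Let $\delta:=e^{-2KN}$, $k:=\lceil e^{3KN}\rceil$ and $U:=\{\dist(\cdot,B)<2\delta\}\subset\bT^1$. For large $N$ we have $\leb(U)\le2\epsilon$.

Let $a$ be the mean of $\phi'$ on $\bT^1\setminus U$, so that $\abs a\le4\epsilon$. Define $\tilde\phi\in\cX$ by $\tilde\phi(0)=\phi(0)$, $\tilde\phi'=0$ on $U$ and $\tilde\phi'=(\phi'-a)/(1+\abs a)$ elsewhere. On each component $V$ of $U$ add to $\tilde\phi$ the function $c_V\min\{1,2-\dist(\cdot,B)/\delta\}$, choosing $c_V\in[0,1/k)$ so that the result $\tau^0$ satisfies $k\tau^0\in\bZ$ wherever $\dist(\cdot,B)\le\delta$. Finally let
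\[
\psi:=\min\{\dist(\cdot,B),\delta\},\qquad\tau^t:=\tau^0+t\psi,\qquad\abs t\le1 .
\]
The derivatives of $\tilde\phi$, $\tau^0-\tilde\phi$ and $t\psi$ are bounded by $1$ and are non-zero on disjoint sets, up to measure zero. Hence $\tau^t\in\cX$. For large $N$ its distance from $\phi$ is at most $C\epsilon$, so $\tau^t\in\mathcal V$ if $\epsilon$ was chosen small enough.

We now average over $t$. With $\psi_n:=\sum_{l<n}\psi\circ f^l$,
\[
\int_{-1}^1(1-\abs t)\int e^{2\pi ik\tau^t_n}\,d\nu\,dt=\int e^{2\pi ik\tau^0_n}\Big(\frac{\sin\pi k\psi_n}{\pi k\psi_n}\Big)^2d\nu .
\]
Where $\psi_n<\delta$ the first $n$ points of the orbit are within $\delta$ of $B$, so $k\tau^0_n\in\bZ$. There the integrand on the right is non-negative, and it equals $1$ if these points all lie in $B$. Where $\psi_n\ge\delta$ its modulus is at most $(k\delta)^{-2}\le e^{-2KN}$. The average thus has real part at least $e^{-KN}-e^{-2KN}$, and some $t$ gives the result with $K'=4K$.
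\end{proof}

\begin{lem}\label{lem:meagre}
The set $\cX_0$ of $\tau\in\cX$ for which \eqref{eq:cohom} has a solution is closed and nowhere dense.
\end{lem}
\begin{proof}
The equation is linear, so the $L^1$ bound of Lemma~\ref{lem:cohom} shows that $\cX_0$ is closed. Since $\cX$ is convex it remains to find one element of $\cX\setminus\cX_0$.

As $f$ is expanding, the images of two of its branches overlap. Avoiding a countable set we find $x\ne\tilde x$ with $fx=f\tilde x$ whose orbits stay in $X$ and are not eventually periodic. In particular $f^kx\notin\{x,\tilde x\}$ for $k\ge1$. Given $n$, choose small disjoint intervals $I\ni x$ and $\tilde I\ni\tilde x$ such that $fI=f\tilde I$ and $f^kI\cap(I\cup\tilde I)=\emptyset$ for $1\le k\le n$. Let $\tau\in\cX$ be the tent function supported on $I$ with $\abs{\tau'}=1$ there, and suppose that $\ell$ solves \eqref{eq:cohom}. By Lemma~\ref{lem:cohom}, $\norm\ell_\infty\le C$ independently of $n$. Almost every point of $I\cup\tilde I$ has a backward orbit of length $n$, and any such orbit avoids $I$. Hence $\abs\ell\le C\lambda^{-n}$ on $I\cup\tilde I$. Equation \eqref{eq:cohom} on $\tilde I$ gives $\abs\ell\le C\lambda^{-n}$ on $fI$. Then \eqref{eq:cohom} on $I$ gives $1\le C\lambda^{-n}$, which is false for large $n$.
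\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $l\ge1$ let $\mathcal V_l$ be the set of $\tau\in\cX$ such that, for some integers $n,k\ge1$,
\[
e^{\omega_n\sqrt n}\Big|\int e^{2\pi ik\tau_n}\,d\nu\Big|>l\,k^{l}.
\]
It is open, and it is dense by Lemma~\ref{lem:perturb} because $\omega_n\to\infty$. By Lemma~\ref{lem:meagre} and Baire's theorem there exists $\tau\in\bigcap_l\mathcal V_l\setminus\cX_0$. It belongs to case (b) by Lemma~\ref{lem:cohom}.

Suppose that $e^{\omega_n\sqrt n}\Cor_{g,h}(n)$ were bounded for each pair of smooth observables. By the uniform boundedness principle for Fr\'echet spaces it would be bounded by $C\norm g_{\cC^m}\norm h_{\cC^m}$ for some $C$ and $m$. Taking $h=\bar g=e^{2\pi iku}$ this contradicts $\tau\in\mathcal V_l$ for large $l$.
\end{proof}

\end{document}
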